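\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{notations}[thm]{Notations}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
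\DeclareMathOperator{\depth}{depth}
\newcommand{\DRl}{\DR_{\log}}
\newcommand{\Ol}{\Omega_{\log}}

\title[Lattices and turning points]{Lattices of algebraic connections with turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Esnault and Sabbah compute the de Rham complex of an integrable connection on a smooth $n$-dimensional variety by means of $n+1$ locally free lattices, on a compactification which resolves the turning points. We show that coherent lattices with the same property exist on every good compactification, and that Groechenig's formula for the characteristic class holds for all of them. Locally free ones need not exist: in rank one they exist exactly when the connection is clean in the sense of Kato. In any rank, we extend the construction of Esnault and Sabbah to clean connections, where it yields reflexive lattices. We also give necessary and sufficient conditions for a compactification to carry an infinite tower of reflexive, or of locally free, models.
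\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $k$ be an algebraically closed field of characteristic $0$, let $U$ be a smooth irreducible quasi-projective $k$-variety of dimension $n\geq1$, and let $(\sE,\nabla)$ be a vector bundle with an integrable connection on $U$. We fix a good compactification $j:U\hookrightarrow X$, so that $X$ is smooth projective and $D=X\setminus U$ has strict normal crossings. We write
\[
M=j_*\sE,\qquad\Theta=\Theta_X(\log D),\qquad\Ol^i=\Omega^i_X(\log D),\qquad\sA=\sD_X(\log D).
\]
A \emph{lattice} is a coherent $\sO_X$-submodule of $M$ which restricts to $\sE$ on $U$. It need not be locally free.

\begin{definition}\label{dfn:model}
A \emph{model} on $X$ is a chain of lattices $F_0\subset\dots\subset F_n$ with $\Theta F_i\subset F_{i+1}$ for $i<n$, such that the inclusion
\[
\Ol^\bullet\otimes F_\bullet(\Delta)\subset\DR M=j_*(\Omega_U^\bullet\otimes\sE)
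\]
is a quasi-isomorphism for every divisor $\Delta\geq0$ supported in $D$. The model is \emph{reflexive}, resp.\ \emph{logarithmic}, if the $F_i$ are reflexive, resp.\ locally free.
\end{definition}

\begin{definition}\label{dfn:tower}
A \emph{tower} is an infinite chain of lattices $F_0\subset F_1\subset\cdots$ with $\Theta F_q\subset F_{q+1}$. It is \emph{finitely generated} if $F_{q+1}=F_q+\Theta F_q$ for $q\gg0$, and \emph{generated by $F_0$} if this holds for all $q\geq0$. It is a \emph{tower of models} if $(F_a,\dots,F_{a+n})$ is a model for every $a\geq0$.
\end{definition}

Logarithmic models are those of \cite[Def.\,1.1]{ES19}. Esnault and Sabbah prove that, if $X$ resolves the turning points of $(\sE,\nabla)$, the Deligne-Malgrange lattice generates a tower of logarithmic models \cite[Th.\,1.3, \S4.2]{ES19}. Such an $X$ can be reached by blowing up, by the theorem of Kedlaya and Mochizuki \cite{Ked11,Moc11}. We ask what is true on $X$ itself. The first answer is that the hypothesis is not needed at all if one gives up local freeness.

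\begin{thm}\label{thm:all}
Every good compactification carries a tower of models. More precisely, let $F_\bullet$ be a finitely generated tower, for instance the one generated by any lattice. Then there are $a_0,b_0$ such that $(F_a(bD),\dots,F_{a+n}(bD))$ is a model for all $a\geq a_0$ and $b\geq b_0$.
\end{thm}

To discuss local freeness we use the \emph{canonical tower} $E_\bullet$. It is the reflexive hull of the tower generated by Malgrange's canonical lattice $E_0$, and it exists on every $X$. We also use a notion of \emph{cleanness}, patterned on those of Kato \cite{Kat94} and Xiao \cite{Xia15}, see Definition~\ref{dfn:clean}. A connection without turning points is split clean. The converse is false, as $d+d(x/y)$ along $y=0$ shows. Thus the next theorem strictly contains \cite[Th.\,1.3]{ES19}.

\begin{thm}\label{thm:clean}\mbox{}
\begin{itemize}
\item[1)] If $(\sE,\nabla)$ is clean on $X$, then $E_\bullet$ is generated by $E_0$ and is a tower of reflexive models. These models are logarithmic if $n\leq2$, or if $\sE$ has rank one, or if $(\sE,\nabla)$ is split clean.
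\item[2)] If $\sE$ has rank one, then $X$ carries a logarithmic model if and only if $(\sE,\nabla)$ is clean on $X$.
\end{itemize}
\end{thm}

In particular, Theorem~\ref{thm:all} is false for logarithmic models in each dimension $n\geq2$: the connection $d+d(u_1^2)$ on $\A^n$ has none on $\PP^n$ (Section~\ref{ss:poly}).

In higher rank, cleanness is not necessary (Section~\ref{ss:hermite}). The exact condition involves the logarithmic characteristic variety $Z\subset T^*X(\log D)$. This is the support of the $\Sym\Theta$-module $\gr F=\bigoplus_qF_q/F_{q-1}$, where $F_\bullet$ is a finitely generated tower and $F_q=0$ for $q<0$. It does not depend on the tower \cite[\S1.2]{Xia15}. We set $V^0=\bigcup_qE_q$.

\begin{thm}\label{thm:crit}
Let $X$ be any good compactification.
\begin{itemize}
\item[1)] The following are equivalent.
\begin{itemize}
\item[a)] $X$ carries a tower of reflexive models;
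\item[b)] the canonical tower is finitely generated;
\item[c)] $(E_a,\dots,E_{a+n})$ is a model for all $a\gg0$;
\item[d)] $V^0$ is $\sA$-coherent, and each irreducible component of $Z$ dominates $X$ or a component of $D$.
\end{itemize}
If $n\leq2$, they thus hold if and only if $X$ carries a tower of logarithmic models.
\item[2)] In any dimension, $X$ carries a tower of logarithmic models if and only if the fibres of $Z\to X$ have dimension $\leq1$ and there is a finitely generated tower $F_\bullet$ such that $\bigcup_qF_q$ is $\sO_X$-flat and $\gr F$ is Cohen-Macaulay of pure dimension $n$ (or zero) away from the zero section.
\end{itemize}
\end{thm}

Finally, the formula predicted by Groechenig, which is proved in \cite[Th.\,1.4]{ES19} for the Deligne-Malgrange tower in the absence of turning points, holds for every model. Let $\Car:K_0(\sD_X)\to K_0(\sO_{T^*X})$ be Laumon's homomorphism \cite[\S6.1]{Lau83}, which takes a coherent module to the class of its graded module for a good filtration. Let $i$ be the zero section of $T^*X$.

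\begin{thm}\label{thm:K}
For every model $(F_0,\dots,F_n)$ on any good compactification,
\[
Li^*\Car M=\sum_{q=0}^n(-1)^{n-q}\,[\omega_X^{-1}\otimes\Ol^q\otimes F_q]\quad\text{in }K_0(\sO_X).
\]
\end{thm}

The proofs do not use the theorem of Kedlaya and Mochizuki. From \cite[\S3]{ES19} we keep the idea of comparing a model with $\DR M$ through the logarithmic de Rham complex of $\bigcup_qF_q$. For Theorem~\ref{thm:all}, one half of the comparison rests on Sabbah's functional equations \cite{Sab87}. Their use for this purpose is due to Wu and Zhou \cite[Th.\,1.1]{WZ19}, who treat regular holonomic modules and multiples of $D$; see also \cite{Wu26}. Section~\ref{sec:rmks} contains examples, among them a clean connection on a threefold whose canonical lattice is not locally free, and states what we leave open.

\section{The canonical tower}\label{sec:can}
The projectivity of $X$ plays no role in what follows, and we freely replace $X$ with an open subset.

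\begin{notations}\label{not}
A \emph{chart} is an affine open $W\subset X$ with étale coordinates $x_1,\dots,x_n$ such that the components of $D$ meeting $W$ are $D_r=\{x_r=0\}$, $1\leq r\leq\ell$. We put $x=x_1\cdots x_\ell$, and $\theta_r=x_r\partial_r$ for $r\leq\ell$, $\theta_r=\partial_r$ for $r>\ell$. For an $\sA$-module $N$ and $\Delta=\sum d_rD_r$, the complex $\DRl N(\Delta)=\Ol^\bullet\otimes N(\Delta)$ is on $W$ the Koszul complex of the commuting operators $\theta_r-d_r$ on $N$, where $d_r=0$ for $r>\ell$. We denote by $L_\varphi$ the rank one connection $d+d\varphi$. We fix a $\Q$-linear map $\mathrm{Re}:k\to\R$ with $\mathrm{Re}(1)=1$, the usual one if $k=\C$.
\end{notations}

Let $K=\kappa((x_r))$, with $\kappa=\ker\theta_r$, be the completion of $k(X)$ along $D_r$, and let $N$ be an integrable connection over $K$. By the Turrittin-Levelt theorem, there is a finite Galois extension $K'=\kappa'((t))$, $t^e=x_r$, such that
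\[
K'\otimes N=\bigoplus_\varphi L_\varphi\otimes R_\varphi,\qquad\varphi\in t^{-1}\kappa'[t^{-1}],
\]
with $R_\varphi$ regular. Let $m_\varphi\geq0$ be the pole order of $\varphi$. Let $R^0_\varphi$ be Deligne's lattice: it is stable under $\theta_1,\dots,\theta_n$, and the eigenvalues of the residue of $t\partial_t$ lie in $k$ and have real part in $[0,1)$. We set
\[
\Lambda_q(N)=N\cap\bigoplus_\varphi t^{-qm_\varphi}R_\varphi^0,\qquad\Lambda_\infty(N)=\bigcup_{q\geq0}\Lambda_q(N).
\]

\begin{facts}\label{facts}
The following properties are read off from the decomposition by taking Galois invariants. For $\Lambda_0$, see \cite{Mal96} and \cite[\S2, \S4.5]{Ked10}.
\begin{itemize}
\item[1)] $\Lambda_q$ is a $\kappa[[x_r]]$-lattice independent of $K'$. It commutes with direct sums and with extensions of $\kappa$, and $\Lambda_q(N)=N\cap\Lambda_q(K'\otimes N)$ for any finite extension $K'$.
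\item[2)] $\Lambda_{q+1}=\Lambda_q+\sum_i\theta_i\Lambda_q$. Indeed $\theta_i\varphi$ has a pole of order at most $m_\varphi$, with equality for $i=r$.
\item[3)] $\Lambda_\infty$ is the direct sum of the purely irregular part of $N$ and of Deligne's lattice of the regular part. Hence $\theta_r$ acting on $\Lambda_\infty/x_r\Lambda_\infty$ is annihilated by a nonzero polynomial over $k$ whose roots have real part in $[0,1)$.
\item[4)] If $m\geq0$ and some lattice of $N$ is stable under $x_r^m\theta_r$, then the slopes $m_\varphi/e$ are at most $m$, so $\Lambda_0$ is stable under all $x_r^m\theta_i$.
\end{itemize}
\end{facts}

We define $E_q\subset M$ to be the subsheaf of sections which lie in $\Lambda_q$ along every component of $D$. Thus $E_0$ is the canonical lattice of \cite{Mal96}.

The definition also makes sense formally. Let $p\in D$ be a closed point and choose a chart centred at $p$. For $e\geq1$ let
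\[
R=\widehat\sO_{X,p}=k[[x_1,\dots,x_n]]\subset R'=k[[t_1,\dots,t_\ell,x_{\ell+1},\dots,x_n]],\qquad t_r^e=x_r.
\]
Let $G$ be the Galois group and $\fm$ the maximal ideal of $R'$. Put $\Theta'=R'\otimes\Theta$ and $M'=R'\otimes M$. For a direct summand $N$ of the connection $M'$, the conditions along the divisors $t_r=0$ define $R'$-submodules $E_q(N)\subset N$.

\begin{lemma}\label{lem:can}
The $E_q$ form a tower of reflexive lattices, which agrees in codimension one with the tower generated by $E_0$. The same holds for the $E_q(N)$, and $R\otimes E_q=E_q(M')^G$.
\end{lemma}

\begin{proof}
A torsion-free coherent sheaf on a normal scheme is reflexive if and only if it is the intersection of its stalks in codimension one. So, if $L$ is a reflexive lattice, we have $L(-cD)\subset E_q\subset L(cD)$ for $c$ large, and $E_q$ is a reflexive lattice with completions $\Lambda_q$. The first assertion then follows from Fact~2). The argument over $R$ or $R'$ is identical. By flatness $R\otimes E_q$ is reflexive, and by Fact~1) it is cut out by the same conditions in codimension one as $E_q(M')^G$.
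\end{proof}

\begin{definition}\label{dfn:clean}
The connection is \emph{clean at $p$} if, for some $e$, $M'$ is a direct sum of subconnections $N$ of the following kind. There are a finitely generated $R'$-submodule $L\subset N$ with $L[1/x]=N$ and a monomial $t^m$, $m\in\N^\ell$, such that
\begin{itemize}
\item[1)] $t^m\Theta'L\subset L$;
\item[2)] if $m\neq0$, then $t^m\theta$ is bijective on $L/\fm L$ for some $\theta\in\Theta'$.
\end{itemize}
It is \emph{split clean at $p$} if moreover the summands can be taken of the form $L_\varphi\otimes R_\varphi$, where $\varphi\in R'[1/x]$ and $R_\varphi$ is regular. It is (split) clean on $X$ if it is so at all closed points of $D$.
\end{definition}

A summand $L_\varphi\otimes R_\varphi$ satisfies 1) and 2), with $L$ Deligne's lattice, if $\varphi\in R'$ or if $t^md\varphi$ is a logarithmic form not vanishing at the closed point. The latter holds when $\varphi$ is a unit times $t^{-m}$, $m\neq0$. So a good formal structure is split clean. No condition is imposed on the differences of the $\varphi$.

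The next statement is half of \cite[Th.\,3.5]{ES19} when there are no turning points. It needs no hypothesis.

\begin{proposition}\label{prop:V0}
For every $\Delta\geq0$ supported in $D$, the inclusion $\DRl V^0(\Delta)\subset\DR M$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
As $M$ is the union of the $V^0(\Delta)$, it suffices to show that the logarithmic de Rham complex of $V^0(\Delta+D_r)/V^0(\Delta)$ is acyclic. On a chart meeting $D_r$, it is a Koszul complex on $V^0/x_rV^0$, and one of its operators is $\theta_r-d_r-1$. The map $V^0/x_rV^0\to\Lambda_\infty/x_r\Lambda_\infty$ is injective. Indeed, if a section $v$ of $V^0$ lies in $x_r\Lambda_\infty$, then $v/x_r$ satisfies the defining condition along $D_r$, and also along the other components, where $x_r$ is a unit. By Fact~3), the operator $\theta_r-d_r-1$ on $V^0/x_rV^0$ is annihilated by a polynomial with nonzero constant term. It is thus bijective, and the Koszul complex is acyclic.
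\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
Let $F_\bullet$ be a tower, $V=\bigcup_qF_q$ and $\gr_q=F_q/F_{q-1}$. We consider the inclusions
\[
\Ol^\bullet\otimes F_{a+\bullet}(\Delta)\xrightarrow{\ \alpha\ }\DRl V(\Delta)\xrightarrow{\ \beta\ }\DR M
\]
and the $\sO_X$-linear complexes
\[
C_q(F)=\bigl\{\gr_q\to\Ol^1\otimes\gr_{q+1}\to\dots\to\Ol^n\otimes\gr_{q+n}\bigr\}.
\]
Parts 1) and 2) of the following lemma are classical, compare \cite[\S3, \S A.3]{ES19}.

\begin{lemma}\label{lem:alpha}\mbox{}
\begin{itemize}
\item[1)] If $C_q(F)$ is acyclic for all $q>a$, then $\alpha$ is a quasi-isomorphism for all $\Delta$.
\item[2)] If $F_\bullet$ is finitely generated, then $C_q(F)$ is acyclic for $q\gg0$.
\item[3)] If a section $\theta$ of $\Theta$ induces bijections $\gr_q\to\gr_{q+1}$ for all $q\geq1$, then $C_q(F)$ is acyclic for all $q\geq1$.
\item[4)] A tower of models is finitely generated.
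\end{itemize}
\end{lemma}

\begin{proof}
1) The complexes $\Ol^\bullet\otimes F_{q+\bullet}(\Delta)$ exhaust $\DRl V(\Delta)$. Their successive quotients are $C_q(F)\otimes\sO_X(\Delta)$, because $\theta_r$ and $\theta_r-d_r$ induce the same maps $\gr_q\to\gr_{q+1}$.

2) The sum of the $C_q(F)$, $q\in\Z$, is the Koszul complex of the coherent $\Sym\Theta$-module $\gr F$. Its cohomology is coherent over $\Sym\Theta$ and killed by $\Theta$. Hence it lives in finitely many degrees $q$.

3) Contraction with $\theta$ is a homotopy from the isomorphism $\theta:C_q(F)\to C_{q+1}(F)$ to zero.

4) For $q\geq1$, $C_q(F)$ is the quotient of two subcomplexes of $\DR M$ whose inclusions are quasi-isomorphisms. So its last differential is onto, that is, $F_{q+n}=F_{q+n-1}+\Theta F_{q+n-1}$.
\end{proof}

We turn to $\beta$ and work on a chart $W$. Let $s=(s_1,\dots,s_\ell)$ be indeterminates. The module $M[s]x^s$ over $\sD_X[s]$ is defined by $\theta_r(vx^s)=((\theta_r+s_r)v)x^s$, with $s_r=0$ for $r>\ell$. For $v\in M(W)$, let $B_v\subset k[s]$ be the ideal of polynomials $b$ such that
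\begin{equation}\label{eq:bf}
b(s)\,vx^s\in\sD_X[s]\cdot(xv)x^s.
\end{equation}
Sabbah's theorem \cite{Sab87} states that, for a germ $v$ of a holonomic module on a complex manifold, there is such a relation in which $b$ is a product of factors $\lambda(s)+c$, with $c\in\C$ and $\lambda$ a nonzero linear form with coefficients in $\N$. Regularity is not assumed.

\begin{lemma}\label{lem:bf}
There is $b_0$ such that $B_v$ has no zero $\sigma\in\Z^\ell$ with all $\sigma_r\leq-b_0$.
\end{lemma}

\begin{proof}
The data are defined over a finitely generated field, and $B_v$ commutes with field extensions, being the kernel of a linear map. So we may assume $k=\C$. The module $M$ is holonomic, and Sabbah's theorem gives \eqref{eq:bf} in the analytic stalk at any point of $W$. The analytic local ring is faithfully flat over the algebraic one. Hence \eqref{eq:bf} holds with the same $b$ on a Zariski neighbourhood of the point. By quasi-compactness, $B_v$ contains a finite product of factors $\lambda(s)+c$. For $\sigma$ as in the statement $\lambda(\sigma)\leq-b_0$, so no factor vanishes at $\sigma$ if $b_0$ is large.
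\end{proof}

\begin{proposition}\label{prop:beta}
There is $b_0$ such that $\beta$ is a quasi-isomorphism for every $\Delta\geq b_0D$ supported in $D$.
\end{proposition}

\begin{proof}
We cover $X$ by finitely many charts and argue on one of them. Choose $b_0$ as in Lemma~\ref{lem:bf} for all $v$ in a finite set of generators of $F_0$.

Consider the ring homomorphism $\sA\to\sD_X[s]$ which is the identity on $\sO_X$ and sends $\theta_r$ to $\theta_r-s_r$. Filter $\sD_X[s]$ by giving degree one to the $\partial_r$ and the $s_r$. The graded ring $\sO_X[\xi,s]$ is a polynomial ring in $\xi_1,\dots,\xi_\ell$ over
\[
\gr\sA=\sO_X[x_1\xi_1-s_1,\dots,x_\ell\xi_\ell-s_\ell,\xi_{\ell+1},\dots,\xi_n].
\]
So $\sD_X[s]$ is a free right $\sA$-module. After inverting $x$ it becomes $k[s]\otimes_k\sA[1/x]$. As $x$ is invertible on $M$, we get $\sD_X[s]\otimes_\sA M=M[s]x^s$, and
\[
Q:=\sD_X[s]\otimes_\sA(M/V)=M[s]x^s\big/\sD_X[s]\cdot Vx^s.
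\]

Let $\Delta=\sum d_rD_r$ with $d_r\geq b_0$, and put $\sigma_r=-d_r-1$ for $r\leq\ell$. Let $T$ be the quotient of $\sD_X[s]$ by the right ideal generated by $\partial_1,\dots,\partial_n$ and the $s_r-\sigma_r$. It is free of rank one over $\sO_X$. From $x_r\partial_r-s_r=\partial_rx_r-1-s_r$ we see that $T=\sA/\sum_r(\theta_r-d_r)\sA$ as a right $\sA$-module. It is resolved by the Koszul complex of the $\theta_r-d_r$ on $\sA$. Therefore
\begin{equation}\label{eq:tor}
\DRl\bigl((M/V)(\Delta)\bigr)[n]\simeq T\otimes^L_\sA(M/V)\simeq T\otimes^L_{\sD_X[s]}Q.
\end{equation}

The module $Q$ is generated by the classes of $(x^{-h}v)x^s$, where $h\geq1$ and $v$ is one of the chosen generators. Write $s-h$ for $(s_1-h,\dots,s_\ell-h)$. Lemma~\ref{lem:bf} gives $b\in B_v$ with $b(\sigma-h)\neq0$. Substituting $s-h$ for $s$ in \eqref{eq:bf} yields
\[
b(s-h)\,(x^{-h}v)x^s\in\sD_X[s]\cdot(x^{-h+1}v)x^s.
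\]
By induction on $h$, the localization of $Q$ at the maximal ideal of $\sigma$ in the central subring $k[s]$ is zero. This localization does not change $T$. So \eqref{eq:tor} vanishes.
\end{proof}

Lemma~\ref{lem:alpha} 1), 2) and Proposition~\ref{prop:beta}, applied to $bD+\Delta$, prove Theorem~\ref{thm:all}.

\section{Proof of Theorem \ref{thm:clean}}\label{sec:clean}
The point is that the canonical lattice inherits the properties of the auxiliary lattice of Definition~\ref{dfn:clean}.

\begin{lemma}\label{lem:clean}
Let $N,L,m,\theta$ be as in Definition~\ref{dfn:clean}, and let $E'=E_0(N)$. Then $E_q(N)=t^{-qm}E'$, and this tower is generated by $E'$. If $m\neq0$, the maps $\theta:\gr_q\to\gr_{q+1}$ are bijective for $q\geq1$.
\end{lemma}

\begin{proof}
By Fact~4), $t^m\Theta'E'\subset E'$. If $m=0$ we conclude by Lemma~\ref{lem:can}. Otherwise choose $r$ with $m_r>0$ and put $u=t^m\theta$.

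Let $\Lambda$ be a $u$-stable lattice in the completion of $N$ along $t_r=0$. Then $u$ is linear on $\Lambda/t_r\Lambda$. We claim that its characteristic polynomial $\chi$ does not depend on $\Lambda$. Let $\Lambda'$ be another $u$-stable lattice. Using the chains $\Lambda'+t_r^i\Lambda$ and $t_r^i\Lambda$, $i\in\Z$, we may assume $t_r\Lambda\subset\Lambda'\subset\Lambda$. Then $\Lambda/t_r\Lambda$ and $\Lambda'/t_r\Lambda'$ have the factor $\Lambda'/t_r\Lambda$ in common, and their other factors are $\Lambda/\Lambda'$ and $t_r\Lambda/t_r\Lambda'$. Multiplication by $t_r$ identifies these two, compatibly with $u$, as $t_r^2$ divides $t^m\theta(t_r)$. This proves the claim.

By Nakayama's lemma, $u$ is surjective, hence bijective, on $L/t_rL$. So $u$ and $u^{-1}$ are integral over the normal domain $R'/t_r$. It follows that $\chi$ has coefficients in $R'/t_r$ and that $\chi(0)$ is a unit. Now $E'/t_rE'$ embeds in $\Lambda_0/t_r\Lambda_0$, so it is killed by $\chi(u)$. Thus $u$ is bijective on $E'/t_rE'$. By Nakayama's lemma again, the $R'$-linear endomorphism $u$ of $E'/t^mE'$ is bijective.

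For $v\in E'$ and $q\geq0$ one has
\[
\theta(t^{-qm}v)\equiv t^{-(q+1)m}u(v)\pmod{t^{-qm}E'}.
\]
Hence the tower generated by $E'$ is $(t^{-qm}E')_q$, and $\theta$ is bijective on its graded pieces of index $q\geq1$. This tower is reflexive, so it is $E_\bullet(N)$ by Lemma~\ref{lem:can}.
\end{proof}

\begin{proof}[Proof of 1)]
The equality $E_{q+1}=E_q+\Theta E_q$, and the acyclicity of the linear complexes $C_q(E)$ for $q\geq1$, can be checked over $R$ at each closed point of $D$. They hold for $E_\bullet(M')$, summand by summand, by Lemma~\ref{lem:clean} and Lemma~\ref{lem:alpha}~3). The $\theta_r$ commute with $G$ and taking invariants is exact, so they hold over $R$ by Lemma~\ref{lem:can}. Lemma~\ref{lem:alpha}~1) and Proposition~\ref{prop:V0} now show that $E_\bullet$ is a tower of models.

A reflexive sheaf on $X$ is locally free if $n\leq2$ or if it has rank one. For $N=L_\varphi\otimes R_\varphi$, the lattice $E_0(N)$ is Deligne's lattice of $R_\varphi$, which is free. So in the split case $E_q(M')$ is free over $R'$, hence over $R$, and its direct summand $R\otimes E_q$ is free.
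\end{proof}

\begin{proof}[Proof of 2)]
One implication is contained in 1). Conversely, let $(F_0,\dots,F_n)$ be a logarithmic model of rank one and let $p\in D$ be a closed point. Near $p$, let $v$ generate $F_0$, and write $\nabla v=\gamma\otimes v$ and $F_i=\sO_Xx^{-a_i}v$ with $a_i\in\N^\ell$ and $a_0=0$. Let $m\in\N^\ell$ be minimal such that $x^m\gamma\in\Ol^1$. If $m=0$, the connection is clean at $p$. Otherwise choose $r$ with $m_r>0$.

The inclusions $F_i+\Theta F_i\subset F_{i+1}$ give $a_{i+1}-a_i\geq m$ componentwise. Hence the acyclic complex $\Ol^\bullet\otimes\bigl(F_\bullet(D_r)/F_\bullet\bigr)$ is a linear complex of free $\sO_{D_r}$-modules, and its first differential is multiplication by $x^{a_1}\gamma$. A bounded acyclic complex of free modules over a local ring splits. So $x^{a_1}\gamma$ does not vanish at $p$, and therefore
\begin{equation}\label{eq:kato}
x^m\gamma\in\Ol^1\ \text{ does not vanish at }p.
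\end{equation}
Choose $\theta$ such that $x^m\gamma(\theta)$ is a unit. Then Definition~\ref{dfn:clean} holds with $e=1$ and $L=Rv$.
\end{proof}

Condition \eqref{eq:kato}, imposed wherever $m\neq0$, does not depend on the invertible lattice or on its generator. It is Kato's definition of cleanness \cite{Kat94}. The proof shows that it is equivalent to ours in rank one.

\section{The logarithmic characteristic variety}\label{sec:crit}
This section contains the proof of Theorem~\ref{thm:crit}.

\begin{lemma}\label{lem:fg}
If there is a finitely generated tower $F_\bullet$ of reflexive lattices, then the canonical tower is finitely generated.
\end{lemma}

\begin{proof}
Choose $b$ with $E_0\subset F_0(bD)$. By Lemma~\ref{lem:can}, $E_q\subset F_q(bD)$ holds in codimension one for all $q$. It holds everywhere since $F_q(bD)$ is reflexive. A tower is finitely generated if and only if its Rees module is coherent over the Rees ring of $\sA$. This ring is noetherian on charts, so coherence passes from $\bigoplus_qF_q(bD)$ to its submodule $\bigoplus_qE_q$.
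\end{proof}

\begin{lemma}\label{lem:dim}
A component of $Z$ which dominates $X$ or a component of $D$ has dimension at most $n$.
\end{lemma}

\begin{proof}
Over $U$, $Z$ is the zero section. Let $F_\bullet$ be generated by a lattice $F_0$, and choose $c\geq0$ with $\Theta F_0\subset F_0(cD)$. Then $F_q\subset F_0(qcD)$, so the length of $F_q/F_0$ at a generic point $\eta$ of $D$ grows at most linearly. The Hilbert polynomial of $\bigoplus_{q\geq1}(\gr_q)_\eta$ is therefore constant, and the fibre of $Z$ at $\eta$ has dimension at most one.
\end{proof}

\subsection{Reflexive lattices}
We prove 1). The implication a)$\Rightarrow$b) follows from Lemma~\ref{lem:alpha}~4) and Lemma~\ref{lem:fg}. The implication b)$\Rightarrow$c) follows from Lemma~\ref{lem:alpha} 1), 2) and Proposition~\ref{prop:V0}, and c)$\Rightarrow$a) is clear.

For the remaining implications we use that the associated points of a coherent $\Sym\Theta$-module, regarded as an $\sO_X$-module, are the images of its associated points in $T^*X(\log D)$.

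Assume b). Then $V^0$ is coherent. As $E_{q-1}$ is reflexive and $E_q$ is torsion-free, $E_q/E_{q-1}$ has no associated point of codimension $\geq2$. For $q\geq1$ it is supported in $D$. The generic points of $Z$ are associated points of $\gr E$, so d) holds.

Assume d), and work on a chart. By Lemma~\ref{lem:dim}, $\dim Z\leq n$. A nonzero $\sA$-submodule of $V^0$ is nonzero on $U$, so its characteristic variety contains the zero section and has dimension exactly $n$. Thus $V^0$ is pure. By \cite[A:IV, Th.\,4.11]{Bjo93}, a finitely generated pure module over a positively filtered ring, whose graded ring is a regular commutative domain of finite type over $k$, has a good filtration with pure graded module. So $V^0$ has a good filtration $\Gamma_\bullet$ such that all associated points of $\gr^\Gamma V^0$ have dimension $n$. They are generic points of $Z$. By d), no $V^0/\Gamma_q$ has an associated point of codimension $\geq2$ in $X$.

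Each $\Gamma_q$ is contained in some $E_{q'}$, and so is its reflexive hull $\Gamma_q^{**}$. The quotient $\Gamma_q^{**}/\Gamma_q\subset V^0/\Gamma_q$ is supported in codimension $\geq2$, hence is zero. After a shift, $\Gamma_\bullet$ is thus a finitely generated tower of reflexive lattices. Lemma~\ref{lem:fg} gives b) on the chart, and b) is a local property.\qed

\subsection{Locally free lattices}
We prove 2). Let $\pi:\operatorname{Proj}\Sym\Theta\to X$ be the projection. For a finitely generated tower $F_\bullet$, let $\sG$ be the coherent sheaf on $\operatorname{Proj}\Sym\Theta$ defined by $\gr F$. Its support is $\PP(Z)$. The condition on the fibres of $Z$ says that $\PP(Z)\to X$ is finite. The condition on $\gr F$ says that $\sG$ is Cohen-Macaulay of dimension $n-1$ at each closed point of $\PP(Z)$.

Let $F_\bullet$ be a tower of logarithmic models. It is finitely generated by Lemma~\ref{lem:alpha}~4), and its union is flat. By 1) and Lemma~\ref{lem:dim}, $\dim\PP(Z)\leq n-1$. Let $p\in X$ be a closed point with ideal $\fm_p$. The sheaves $\gr_q$ have projective dimension $\leq1$, so $H^i_{\fm_p}(\gr_q)=0$ for $i<n-1$. Local cohomology commutes with direct sums and with localization. Hence $H^i_{\fm_p}(\sG_z)=0$ for $i<n-1$ and every point $z$ above $p$. Take for $z$ a generic point of the fibre of $\PP(Z)$ at $p$. Then $\sG_z/\fm_p\sG_z$ has finite length, so these groups compute the depth of $\sG_z$, and
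\[
n-1\leq\depth\sG_z\leq\dim\sG_z\leq n-1-\dim\overline{\{z\}}.
\]
Thus the fibre is finite, and $\sG$ is Cohen-Macaulay of dimension $n-1$ at each of its points. As $\PP(Z)\to X$ is proper, it is finite.

Conversely, let $F_\bullet$ be as in the statement, and $V=\bigcup_qF_q$. For $q\gg0$ one has $\gr_q=\pi_*\sG(q)$. As $\pi$ is finite on the support of $\sG$, this sheaf has depth $n-1$ at the closed points of its support. So it has projective dimension $\leq1$. Then $V/F_q$ has Tor-dimension $\leq1$ for $q\gg0$. Since $V$ is flat, $F_q$ is flat, hence locally free. Theorem~\ref{thm:all} provides a tower of logarithmic models.\qed

\section{Remarks}\label{sec:rmks}

\subsection{Polynomials}\label{ss:poly}
Let $f$ be a polynomial of degree $\delta\geq1$ on $\A^n\subset\PP^n$, $n\geq2$. Near the hyperplane at infinity $\{y=0\}$, write $f=g/y^\delta$. Then $y^\delta df=dg-\delta g\,dy/y$. By \eqref{eq:kato}, \emph{$L_f$ has a logarithmic model on $\PP^n$ if and only if the leading form of $f$ defines a smooth hypersurface in $\PP^{n-1}$.} Logarithmic complexes computing the cohomology of $d+df$ on non-degenerate compactifications are known from \cite[\S4]{Yu12} and \cite[\S2]{CY16}. Theorem~\ref{thm:clean}~2) adds that no choice of invertible lattices works when cleanness fails.

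\subsection{Cleanness is not necessary in rank two}\label{ss:hermite}
This example and the next two are local, and we take $X$ affine. Let $X=\A^2$ with coordinates $x,y$, and $D=\{y=0\}$. Let $V$ be the $\sO_X$-module with generators $h_q$, $q\in\N$, and relations
\[
yh_{q+2}=xh_{q+1}+(q+\tfrac12)h_q.
\]
The rules $\partial_xh_q=h_{q+1}$ and $\partial_yh_q=-\frac12h_{q+2}$ preserve the relations. They make $M=V[1/y]$ an integrable connection of rank two, a form of Hermite's equation. Each relation can be solved for $h_q$. So the free modules $F_q=\sO_Xh_q\oplus\sO_Xh_{q+1}$ form a tower generated by $F_0$, and Theorem~\ref{thm:all} yields a tower of logarithmic models.

The exponential factors along $D$ are $0$ and $x^2/2y$. If $M$ were clean at the origin, the leading coefficient of $\theta(x^2/2y)$ would be a unit for some $\theta$, being a root of the polynomial $\chi$ in the proof of Lemma~\ref{lem:clean}. But it is divisible by $x$.

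\subsection{Single models and direct summands}\label{ss:summand}
With the same $X$ and $D$, let $M=L_{x^2/y}\otimes N$. Here $N$ has a basis $e_1,e_2$ with $\nabla e_1=0$ and $\nabla e_2=-\frac{dy}{2y}\,e_2$. In $M$ put
\[
v=e_1+xe_2,\qquad w=y^2e_2,\qquad v'=\partial_xv,
\]
so that $y^2v'=2xyv+w$ and $\partial_xw=2xyv'-4x^2v$. Consider the free lattices
\[
F_0=\langle y^2v,\,w-2xyv\rangle\subset F_1=\langle v,w\rangle\subset F_2=\langle v,v'\rangle,
\]
and put $F_{q+1}=F_q+\partial_xF_q$ for $q\geq2$. The generators are eigenvectors of $x\partial_x+2y\partial_y$, and $\partial_x(w-2xyv)=-(2y+4x^2)v$. So $F_\bullet$ is a tower.

One has $\gr_1\simeq\sO_X/y^2$, and $\partial_x:\gr_q\to\gr_{q+1}$ is onto for $q\geq1$. At the generic point of $D$, $F_q$ contains $E_q(-cD)=E_0((q-c)D)$ for a fixed $c$. Hence every $\gr_q$, $q\geq1$, has length $2$ there. As $\sO_X/y^2$ has no embedded point, the surjections are bijective. By Lemma~\ref{lem:alpha} and Proposition~\ref{prop:beta}, $(F_0(bD),F_1(bD),F_2(bD))$ is a logarithmic model for $b\gg0$.

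On the other hand, the summand $L_{x^2/y}$ of $M$ violates \eqref{eq:kato} at the origin and has no logarithmic model. So the existence of a single logarithmic model does not pass to direct summands. Condition b) of Theorem~\ref{thm:crit} does pass to them, so $M$ has no tower of logarithmic models.

\subsection{The canonical lattice need not be locally free}\label{ss:nonfree}
We show that ``reflexive'' cannot be replaced with ``logarithmic'' in the first sentence of Theorem~\ref{thm:clean}~1), which is a local statement. Let $X=\A^3$ with coordinates $x=(x_1,x_2)$ and $y$, and $D=\{y=0\}$. Let $P$ and $Q$ be products of three rational linear forms in $u=(u_1,u_2)$, the six forms being pairwise non-proportional. Put $f=P(u)Q(u-x)$, and consider the Brieskorn lattice
\[
H=k[u,x,y]\Big/\sum_{i=1,2}(y\partial_{u_i}+\partial_{u_i}f)\,k[u,x,y].
\]
Give $y$ degree $6$ and the other variables degree $1$. The Koszul complex of the two operators is a complex of graded free $k[x,y]$-modules. Modulo $(x,y)$ it resolves the Milnor algebra of $PQ$. So $H$ is free of rank $25$, and $H/yH=k[u,x]/(\partial_{u_1}f,\partial_{u_2}f)$.

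Let $M=H[1/y]$, where $\theta\in\Theta$ acts by $\theta+\theta\bigl((f+1)/y\bigr)$. Then $y\Theta H\subset H$. For $\theta=x_1\partial_{x_1}+x_2\partial_{x_2}+6y\partial_y$, Euler's formula shows that $y\theta$ acts on $H/yH$ by $-6$. So $M$ is clean, and $(H(qD))_q$ is a tower of logarithmic models by Lemma~\ref{lem:alpha} 1), 3).

We compute $E_0$. For rational $x$ with $PQ(x)\neq0$, the curve $f=0$ consists of six real lines with two triple points $u=0$ and $u=x$, nine nodes, and $1-6+(2\cdot2+9)=8$ bounded regions. Each bounded region contains a nondegenerate critical point, because the Hessian of $\log|f|$ is negative definite. As $2\cdot4+9+8=25$, these are all the critical points. Such $x$ are Zariski dense. So over $\kappa'=\overline{k(x)}$ the critical points of $f$ are the two ordinary triple points and $17$ Morse points.

Completing at the critical points $c$ maps $\kappa'[[y]]\otimes H$ to the direct sum of the local formal Brieskorn lattices. This is a map of free modules which is bijective modulo $y$, hence bijective. In suitable formal coordinates $z$ at $c$, the function $f-f(c)$ is homogeneous of degree $\delta=2$ or $3$. By Euler's formula, $z^a\,dz_1dz_2$ is an eigenvector of $y\partial_y+(f(c)+1)/y$ with eigenvalue $(|a|+2)/\delta$. So the exponents of $H$ are $1$ at a Morse point and $\frac23,1,1,\frac43$ at a triple point.

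Let $H'$ be the kernel of the surjection
\[
H\to H/yH\to B=k[u,x]\big/\bigl((u_1,u_2)\cap(u_1-x_1,u_2-x_2)\bigr).
\]
Passing from $H$ to $H'$ replaces the exponents $\frac23$ with $\frac53$, so that all exponents of $H'$ lie in $[1,2)$. Moreover $H'$ is reflexive, as $B$ is torsion-free over $k[x]$. Hence $E_0=y^{-1}H'$. But $B$ is the ring of two planes meeting in a point. It has depth $1$ at the origin, thus projective dimension $2$ over $\sO_X$. Therefore \emph{$E_0$ is not locally free}. This is why Theorem~\ref{thm:crit}~2) has to allow towers other than the canonical one.

\subsection{What remains open}
For $n\geq3$, we do not know whether the Cohen-Macaulay condition in Theorem~\ref{thm:crit}~2) can always be achieved, by changing the tower, when the other two conditions hold. In rank $\geq2$, we have no intrinsic criterion for the existence of a single logarithmic model. By Section~\ref{ss:summand}, it would differ from the criterion for towers.

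\section{The characteristic class}\label{sec:K}
We prove Theorem~\ref{thm:K} by showing that a model induces a resolution of $\omega_X\otimes M$. Induced $\sD$-modules are studied in \cite{Sai89}. The following lemma is presumably known to experts.

\begin{lemma}\label{lem:fibres}
Let $C$ be a bounded complex of right $\sD_X$-modules with coherent cohomology. If $C\otimes^L_{\sO_X}k(p)=0$ for all closed points $p$, then $C$ is acyclic.
\end{lemma}

\begin{proof}
Suppose not. Shrinking $X$, we may assume that the union of the supports of the $\sH^q(C)$ is a nonempty smooth irreducible affine subvariety $Y$, cut out by $c$ coordinates. By Kashiwara's equivalence \cite[Th.\,1.6.1]{HTT08}, $\sH^q(C)=N^q[\partial_1,\dots,\partial_c]$ for coherent $\sD_Y$-modules $N^q$, and $\sH^q(C)\otimes^L_{\sO_X}\sO_Y\simeq N^q[c]$. At least one $N^q$ has support $Y$. We apply generic freeness to the graded modules of good filtrations and shrink again, so that the $N^q$ are projective over $\sO_Y$. For a closed point $p\in Y$, each $\sH^q(C)\otimes^Lk(p)$ is then concentrated in degree $-c$. Hence $H^{q-c}(C\otimes^Lk(p))=N^q\otimes k(p)$, which is nonzero for some $q$. This is a contradiction.
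\end{proof}

Let $(F_0,\dots,F_n)$ be a model. Put $J=\Ol^\bullet\otimes F_\bullet$ and $Q=(\DR M)/J$. For a left $\sD_X$-module $N$, the tensor product connection defines complexes $J\otimes_{\sO_X}N$, $\DR M\otimes_{\sO_X}N$ and $Q\otimes_{\sO_X}N$. For $N=\sD_X$, they form a short exact sequence of complexes of right $\sD_X$-modules. The middle one is the standard resolution of $(\omega_X\otimes M)[-n]$ by induced modules.

\begin{proposition}\label{prop:res}
The complex $J\otimes_{\sO_X}\sD_X[n]$ is a resolution of $\omega_X\otimes M$.
\end{proposition}

\begin{proof}
We have to show that $C=Q\otimes_{\sO_X}\sD_X$ is acyclic. Its cohomology is coherent, because $M$ and the terms of $J\otimes\sD_X$ are coherent over $\sD_X$.

Let $p$ be a closed point. Choose an affine neighbourhood $W$ with coordinates $z_1,\dots,z_n$ whose only common zero is $p$. The complex
\[
N^\bullet=\bigotimes_{r=1}^n\bigl\{\sO_W\to\sO_W[1/z_r]\bigr\}
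\]
consists of $\sO_W$-flat left $\sD_W$-modules, and it is quasi-isomorphic to $\sD_W\otimes_{\sO_W}k(p)[-n]$. For $N$ flat over $\sO_W$ one has $(Q^q\otimes\sD_W)\otimes^L_{\sD_W}N=Q^q\otimes_{\sO_W}N$. Hence
\[
C\otimes^L_{\sO_X}k(p)[-n]\simeq Q\otimes_{\sO_W}N^\bullet.
\]
On sections over $W$, the right-hand side is a finite successive extension of shifts of complexes $\Gamma(W',Q)$, with $W'\subset W$ open affine. These are acyclic, since $Q$ is a bounded acyclic complex of sheaves with quasi-coherent terms. Lemma~\ref{lem:fibres} concludes the proof.
\end{proof}

For a coherent $\sO_X$-module $F$, the left module associated with $F\otimes_{\sO_X}\sD_X$ has a good filtration whose graded module is the pull-back of $\omega_X^{-1}\otimes F$ to $T^*X$. Its image under $Li^*\Car$ is thus $[\omega_X^{-1}\otimes F]$. Theorem~\ref{thm:K} follows from Proposition~\ref{prop:res} and the additivity of $\Car$. Only the case $\Delta=0$ of Definition~\ref{dfn:model} has been used.

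\end{document}
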